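\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\tH}{\widetilde H}
\newcommand{\tchi}{\widetilde\chi}
\newcommand{\ba}{\bar\alpha}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\com}{com}
\DeclareMathOperator{\bd}{bd}

\begin{document}

\title[Recursion formulae for curves with symmetries]{Recursion formulae of higher Weil-Petersson volumes for curves with an arbitrary group action}
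\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Xu proved a recursion for the integrals of $\psi$ and $\kappa$ classes over $\Mb_{g,n}$. We extend it to the stack of stable curves with an arbitrary action of a finitely generated group $\Gamma$, and to all characteristic classes of the isotypic parts of the cotangent, Hodge and pluricanonical bundles. Their recursion is a special case with $\Gamma=1$. For $\Gamma=\mathbb Z^2$ we obtain a recursion that computes the orbifold elliptic genus of $\Mb_{g,n}$ for all $g$ and $n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Mb_{g,n}$ be the stack of stable complex curves of genus $g$ with $n$ marked points. Write $\pi$ for the universal curve, $D$ for the divisor of marked points, and $\omega_{\log}=\omega_\pi(D)$. Besides the cotangent line classes $\psi_i$, we consider the cotangent bundle $\Omega$ of $\Mb_{g,n}$ and the virtual bundles
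$$E_a=R\pi_*\bigl(\omega_{\log}^{a}(-D)\bigr),\qquad a\ge1.$$
Thus $E_1+\cO$ is the Hodge bundle and $\kappa_k=k!\ch_k(E_2-E_1)$.

Mirzakhani's recursion \cite{Mi}, as rewritten by Mulase and Safnuk \cite{MS}, computes the integrals of monomials in $\kappa_1$ and the $\psi_i$. Liu and Xu \cite[Theorems 1.1 and 1.2]{LX} extended it to all $\kappa$ classes. Their formula is equivalent to a topological recursion \cite{Ey1}, which has since been extended to Hodge and boundary classes \cite{Ey2,DOSS}. See also \cite{Al,XZ}.

Many invariants of $\Mb_{g,n}$ are integrals over a different space, the \emph{fixed stack} $\Hom(B\Gamma,\Mb_{g,n})$ of stable curves with an action of a group $\Gamma$. Holomorphic Euler characteristics need $\Gamma=\mathbb Z$ \cite{Ka}, and the orbifold elliptic genus needs $\Gamma=\mathbb Z^2$ \cite{BL}. Groups of higher rank occur in chromatic Euler characteristics \cite{HP}. Finite groups give the loci of curves with prescribed symmetries.

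Several cases have been studied. For $\Gamma=1$, multiplicative classes of the tangent bundle were treated by Coates and Givental \cite{CG}; see \cite{EB} for genus zero. Eberhardt \cite{Eb} found a recursion for the untwisted term of the Riemann--Roch formula and asked for one that includes the twisted sectors. Jarvis and Kimura \cite{JK} and Tseng \cite{Ts} treated admissible covers, which account for only some components of a fixed stack. The closest earlier work is by Givental \cite{Gi2,Gi3}, who wrote the integrals for $\Gamma=\mathbb Z$ and the Todd class, with $K$-theoretic $\kappa$ classes, as a sum over graphs.

Here we prove a closed recursion for every $\Gamma$ and every characteristic class of the bundles above. The group need not be abelian, the action need not be faithful on any component, and there is no condition at the nodes.

We now fix notation. Let $\Gamma$ be a finitely generated group. \emph{All subgroups of $\Gamma$ below have finite index, and all representations have finite image.} A \emph{sector} is a pair $\alpha=(H,\chi)$, where $H$ is a subgroup and $\chi:H\to\mathbb C^*$ is a character. Put
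$$r_\alpha=[\Gamma:H],\quad m_\alpha=\text{the order of }\chi,\quad \alpha^j=(H,\chi^j),\quad\ba=\alpha^{-1}.$$
The group $\Gamma$ acts on sectors by conjugation, and we let
$$n(\alpha,\beta)=\#\{\gamma\in\Gamma/H:\gamma\alpha=\beta\}=n(\beta,\alpha).$$
For a subgroup $K$ let $G_K=N_\Gamma(K)/K$. An element $h\in G_K$ of order $m$ defines a sector $[K,h]$ by $H/K=\langle h\rangle$, $\ker\chi=K$ and $\chi(h)=e^{2\pi i/m}$. Each sector arises exactly once in this way. We write $\com(h)$ for the number of pairs in $G_K\times G_K$ with commutator $h$.

A \emph{$\Gamma$-curve} is a stable marked curve $(C,D)$, possibly disconnected, with an action of $\Gamma$ that preserves the set $D$ and is transitive on connected components. Its \emph{degree} is $\ell=\deg\omega_{\log}>0$. The sector of a smooth point consists of its stabilizer and the character of its cotangent line. Let $\Mb^\Gamma_\ell(\alpha_1,\dots,\alpha_n)$ be the stack of $\Gamma$-curves of degree $\ell$ with points $p_j$ of sector $\alpha_j$ such that $D=\coprod_j\Gamma p_j$. It is smooth and proper. It carries the $\Gamma$-bundles $E_a$, and the pull-back $\Omega$ of the cotangent bundle of the moduli stack of $(C,D)$.

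Let $\Lambda$ be a ring of formal power series over $\mathbb C$. An \emph{additive class} $s$ is a sequence of additive maps $s_0,s_1,\dots$ from the representation ring of $\Gamma$ to $\Lambda$. For a $\Gamma$-bundle $\mathcal V$ and a sector $\alpha$ we set
\begin{gather*}
s(\mathcal V)=\sum_{\rho\text{ irreducible}}\ \sum_{k\ge0}s_k(\rho)\ch_k\Hom_\Gamma(\rho,\mathcal V),\\
s_k(\alpha)=s_k(\Ind_H^\Gamma\chi),\qquad s(\alpha;x)=\sum_{k\ge0}s_k(\alpha)\frac{x^k}{k!}.
\end{gather*}
Fix arbitrary additive classes $s,s^1,s^2,\dots$, almost all zero, and let $S=s+\sum_as^a$. Our correlators are
$$\Bigl\langle\prod_{j=1}^n\tau_{d_j}(\alpha_j)\Bigr\rangle_\ell=\int_{\Mb^\Gamma_\ell(\alpha_1,\dots,\alpha_n)}\Theta\prod_{j=1}^n\psi_j^{d_j},\qquad \Theta=\exp\Bigl(s(\Omega)+\sum_as^a(E_a)\Bigr).$$
We write $\langle\cdots\rangle=\sum_{\ell>0}\hbar^\ell\langle\cdots\rangle_\ell$, $\tau_I=\prod_{j\in I}\tau_{d_j}(\alpha_j)$, and $\tau_\alpha[\sum_df_d\psi^d]=\sum_df_d\tau_d(\alpha)$.

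The coefficients of the recursion come from the following series. Let $B_k(t)$ be the Bernoulli polynomials. Let $\eta_\chi(x)=-x$ if $\chi=1$, and $\eta_\chi(x)=1$ otherwise. For $\alpha=(H,\chi)$, $m=m_\alpha$ and a second character $\varepsilon$ of $H$, define
\begin{align*}
R_\alpha(x)&=\exp\Bigl(-\sum_{k\ge0}\sum_{j=1}^mS_k(\alpha^j)B_{k+1}(j/m)\frac{(mx)^k}{(k+1)!}\Bigr),\\
w_\alpha(x)&=\exp\Bigl(-s(\alpha;x)-\sum_a\sum_{j=1}^{a-1}s^a(\alpha^j;jx)\Bigr),\\
V_\alpha(x)&=\hbar^{-r_\alpha}\eta_\chi(x)R_\alpha(x)w_\alpha(x),\\
\nu_{H,\chi,\varepsilon}(x)&=\eta_\chi(x)^{-1}\exp\Bigl(s(\alpha;x)+\sum_as^a_0(H,\varepsilon^a)\Bigr),\qquad\nu_{H,\chi}=\nu_{H,\chi,1}.
\end{align*}
The symmetry $B_k(1-t)=(-1)^kB_k(t)$ gives
\begin{equation}\label{sym}
R_\alpha(x)R_{\ba}(-x)=e^{-S_0(H,1)}.
\end{equation}
It follows that
$$P_{H,\chi,\chi'}(x,x')=R_{(H,\chi)}(x)R_{(H,\chi')}(x')\,\nu_{H,\chi\chi'}(x+x')+\frac{\delta_{\chi\chi',1}}{x+x'}$$
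is a power series. Suppose that $H$ has index two in a subgroup $\tH$. Let $\varepsilon$ be the sign character of $\tH/H$, and let $\tchi$ be the transfer of $\chi$ to $\tH$:
$$\tchi(\gamma)=\chi(\gamma)\chi(t^{-1}\gamma t),\qquad\tchi(t)=\chi(t^2)\qquad(\gamma\in H,\ t\in\tH\setminus H).$$
Put
$$X_\alpha(x)=R_\alpha(x)\sum_{[\tH:H]=2}\nu_{\tH,\tchi,\varepsilon}(2x).$$

We collect the correlators in Laurent series. Expanding in powers of $\psi$, let
$$\Phi_\alpha(x)=R_\alpha(x)\sum_{\chi'}\tau_{(H,\chi')}\bigl[\nu_{H,\chi\chi'}(x+\psi)\bigr],$$
and define
\begin{align*}
W_\alpha(I)&=\langle\Phi_\alpha(x)\tau_I\rangle+\begin{cases}V_\alpha(x)+X_\alpha(x),&I=\emptyset,\\ n(\alpha,\alpha_j)R_\alpha(x)x^{d_j},&I=\{j\},\\0,&|I|\ge2,\end{cases}\\
W_{\alpha,\beta}(I)&=\langle\Phi_\alpha(x)\Phi_\beta(x')\tau_I\rangle+\delta_{I,\emptyset}\sum_{\chi'}n\bigl((H,\chi'),\beta\bigr)P_{H,\chi,\chi'}(x,x').
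\end{align*}
A hat denotes the linear substitution
\begin{equation}\label{hat}
x^k\longmapsto\frac{(u/m)^k}{(2k-1)!!},\qquad(-x)^{-k-1}\longmapsto(2k+1)!!\,(m/u)^{k+1}\qquad(k\ge0),
\end{equation}
where $m=m_\alpha$. It is also applied to $x'$, with $m=m_\beta$ and the same $u$.

\begin{theorem}\label{T1}
Let $K$ be a subgroup of $\Gamma$ and $h\in G_K$. Abbreviate a sector $[K,h']$ to $h'$. Then for all insertions $\tau_I$ the series
\begin{equation}\label{main}
\sum_{\substack{h',h''\in G_K\\h'h''=h}}\Bigl(\widehat W_{h',h''}(I)+\sum_{I'\amalg I''=I}\widehat W_{h'}(I')\widehat W_{h''}(I'')\Bigr)+\delta_{I,\emptyset}\frac{\com(h)}{4u}
\end{equation}
contains only strictly positive powers of $u$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\alpha=[K,h]$, $m=m_\alpha$, $M=[\Gamma:K]$ and $Y_K(u)=-\hbar^M\widehat V_{[K,1]}$. Let $Q$ be the series \eqref{main} formed with $V_{[K,1]}$ replaced by zero. Then for $\ell>0$ and $d\ge0$,
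\begin{equation}\label{rec}
\langle\tau_d(\ba)\tau_I\rangle_\ell=\sum_{k\ge d}\frac{[x^{k-d}]R_{\ba}(x)}{m^{k+1}(2k+1)!!}\;\bigl[\hbar^{\ell-M}u^{-k-1}\bigr]\frac{Q}{2Y_K(u)}.
\end{equation}
The right hand side involves finitely many correlators, all of degree less than $\ell$. So \eqref{rec} determines all correlators with $n\ge1$, and needs no initial values.
\end{theorem}

To recover the theorems of Liu and Xu, take $\Gamma=1$ and $s^2_k=-s^1_k=k!\sigma_k$ for $k\ge1$, and set all other parameters to zero. Then $\Theta=\exp\sum\sigma_k\kappa_k$, $R=1$ and $P=X=0$. In the multi-index notation of \cite{LX},
$$Y(u)=\sum_{\mathbf L}\frac{(-1)^{\|\mathbf L\|}\sigma^{\mathbf L}u^{|\mathbf L|+1}}{\mathbf L!\,(2|\mathbf L|+1)!!},\qquad\frac1{Y(u)}=\sum_{\mathbf L}\frac{\alpha_{\mathbf L}}{\mathbf L!}\sigma^{\mathbf L}u^{|\mathbf L|-1},$$
where $\alpha_{\mathbf L}$ are their constants. The coefficients of $\sigma^{\mathbf b}$ in Theorems \ref{T1} and \ref{T2} are then exactly their Theorems 1.1 and 1.2.

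Curves without marked points are reached by a dilaton equation.

\begin{theorem}\label{T3}
For $\ell>0$ and any $I$, possibly empty,
$$\ell\,\langle\tau_I\rangle_\ell=-\sum_K\ \sum_{\substack{\alpha=(H,\chi)\\\ker\chi=K}}\bigl\langle\tau_\alpha[\eta_\chi(\psi)w_\alpha(\psi)]\,\tau_I\bigr\rangle_{\ell+r_\alpha}.$$
The inner sum vanishes when $[\Gamma:K]>42\ell$.
\end{theorem}

\begin{corollary}\label{C}
Let $2g-2+n>0$. Theorems \ref{T2} and \ref{T3} determine, for every $\Gamma$, the integral over $\Hom(B\Gamma,\Mb_{g,n})$ of every polynomial in the $\psi_i$ and the Chern characters of the isotypic parts of $\Omega,E_1,E_2,\dots$. In particular they determine the orbifold elliptic genus of $\Mb_{g,n}$.
\end{corollary}

The proof starts from the theorem of Liu and Xu. The plan of summing over graphs, with unmarked ramification points acting as a shift of variables, is taken from Givental \cite{Gi2}. Transporting quadratic constraints through a Gaussian operator is also a known device \cite{Gi1}. Two points need new work in our generality. First, the kernel of the action on an irreducible component need not be normal in $\Gamma$, and this brings in the groups $G_K$. Second, nodes whose branches are exchanged produce the transfer term $X_\alpha$. The recursion closes because the pole of $X_\alpha$ equals the contribution of certain unstable dihedral covers (Lemma \ref{bubble}).

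Section 2 contains the proofs of Theorems \ref{T1} and \ref{T2}, and Section 3 the proof of Theorem \ref{T3}. In Section 4 we prove Corollary \ref{C} and write out the elliptic case. Section 5 checks the recursion in three examples.

\section{Proofs of Theorems 1.1 and 1.2}

For $U=\sum_{k\ge0}U_ky^k$ write $\kappa(U)=\sum U_k\kappa_k$, where $\kappa_0=2g-2+n$. We first insert a finite group into the recursion of Liu and Xu. The case $U=0$ is due to Jarvis and Kimura \cite{JK}.

Let $G$ be a finite group. In its group algebra put $h^\natural=\sum_{\gamma\in G}\gamma h\gamma^{-1}$ and $\mathbf c=\sum_h\com(h)h$. For central elements $\xi_i$ let $\cH_g(\xi_1,\dots,\xi_n)$ be $|G|^{-1}$ times the coefficient of $1$ in $\mathbf c^g\xi_1\cdots\xi_n$. When the $\xi_i$ are class sums, this is the automorphism-weighted number of $G$-covers of a smooth $n$-pointed curve of genus $g$ with those monodromy classes.

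\begin{lemma}\label{local}
Let $U\in\Lambda[[y]]$ and $M\ge1$. Let $t(y)=\sum_ht_h(y)h$ be the generic power series with central coefficients, and put
$$F^0(t)=\sum_{2g-2+n>0}\frac{\hbar^{M(2g-2+n)}}{n!}\int_{\Mb_{g,n}}e^{\kappa(U)}\cH_g\bigl(t(\psi_1),\dots,t(\psi_n)\bigr).$$
Let $\nabla_{h,k}$ be the derivative in the direction $h^\natural y^k$, and
$$\varphi_h(y)=-\delta_{h,1}\hbar^{-M}ye^{-U(y)}+t_h(y)+\sum_{k\ge0}(-y)^{-k-1}\nabla_{h^{-1},k}.$$
Apply \eqref{hat} to $y$ with $m=1$. Then
$$\Bigl(\sum_{h'h''=h}{:}\widehat\varphi_{h'}\widehat\varphi_{h''}{:}+\frac{\com(h)}{4u}\Bigr)e^{F^0}$$
contains only positive powers of $u$. The colons mean that derivatives are placed on the right.
\end{lemma}

\begin{proof}
Let $G=1$, $U(0)=0$ and $\hbar=1$. For $k\ge-1$ the coefficient of $u^{-k-1}$ in our operator is four times the operator $V_k$ of \cite[\S4]{LX}. The assertion is then \cite[Theorem 1.1]{LX}, together with its initial values for $(g,n)=(0,3),(1,1)$. Restoring $\hbar$ and $U(0)$ multiplies the $(g,n)$ term of $F^0$ by $(\hbar^Me^{U(0)})^{2g-2+n}$. The first term of $\varphi_1$ compensates for this, since the recursion lowers the total value of $2g-2+n$ by one.

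For general $G$, multiply the $(g,n)$ case of the recursion by the number $\cH_g((h^{-1})^\natural,\xi_2,\dots,\xi_n)$. This is the coefficient of $h$ in $\mathbf c^g\xi_2\cdots\xi_n$. It equals each of the following sums over $h'h''=h$:
\begin{gather*}
\sum(\xi_j)_{h'}\,\cH_g\bigl((h''^{-1})^\natural,(\xi_i)_{i\ne j}\bigr),\\
\sum\cH_{g'}\bigl((h'^{-1})^\natural,\xi_{I'}\bigr)\,\cH_{g-g'}\bigl((h''^{-1})^\natural,\xi_{I''}\bigr),\\
\sum\cH_{g-1}\bigl((h'^{-1})^\natural,(h''^{-1})^\natural,\xi_2,\dots,\xi_n\bigr).
\end{gather*}
The first two equalities are the rule for multiplying in the group algebra. The third follows from $\sum_{h'h''=h}h'^\natural h''^\natural=\mathbf c\,h^\natural$. For $(0,3)$ the number is $\sum(\xi_2)_{h'}(\xi_3)_{h''}$, and for $(1,1)$ it is $\com(h)$. Using in each term of the recursion the expression of the same shape gives the lemma.
\end{proof}

We turn to the geometry. In a fixed degree the orders of automorphism groups are bounded, so all actions factor through one finite quotient of $\Gamma$. The stack of $\Gamma$-curves is finite over the moduli stack of $(C,D)$. Locally it is the fixed locus of this finite group in the deformation space of $(C,D)$. So it is smooth and proper, and only finitely many sectors occur in each degree.

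Let $L,L'$ be the cotangent lines of the two branches at a node. Call the node \emph{rigid} if its stabilizer acts nontrivially on $L\otimes L'$, and \emph{flipped} if its stabilizer exchanges the branches.

\begin{lemma}\label{rigid}
Each correlator is a sum over connected graphs, weighted by the inverse orders of their automorphism groups, with the following rules.
\begin{enumerate}
\item[i)] A vertex is an integral of $\Theta$ over $\Gamma$-curves without rigid nodes.
\item[ii)] An edge joins two marked points of sectors $(H,\chi)$ and $(H,\chi')$. It has weight $[\Gamma:H]^{-1}\nu_{H,\chi\chi'}(\psi+\psi')$, summed over all $H,\chi,\chi'$ with $\chi\chi'\ne1$.
\item[iii)] A vertex may carry any number of further unordered marked orbits. One of sector $(H,\chi)$ has weight $\sum_{\tH:\,\tchi\ne1}\nu_{\tH,\tchi,\varepsilon}(2\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the invariant deformation space the smoothing parameters of rigid nodes vanish, while the other orbits of nodes can be smoothed independently. So rigid nodes persist along a component of the stack. We normalize them and mark their branches, and obtain a curve $\widetilde C$. The orbits of its connected components are the vertices.

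Conversely, an orbit of unflipped nodes is obtained by gluing two points with the same stabilizer $H$, and their translates. It arises in $[\Gamma:H]$ ways for each orientation of the edge. An orbit of flipped nodes is obtained from a single orbit $\Gamma/H$ and a free equivariant involution of it, that is, from a subgroup $\tH$. For $t\in\tH\setminus H$ and $0\ne v\in L$, the line $L\otimes L'$ is spanned by $v\otimes tv$. So $\tH$ acts on it by $\tchi$, and its first Chern class is $2\psi$.

In equivariant $K$-theory, with sums over the rigid nodes,
$$\Omega_C=\Omega_{\widetilde C}+\sum L\otimes L',\qquad E_a(C)=E_a(\widetilde C)+\sum\omega^a|_{\rm node}.$$
The first identity is the conormal sequence of the gluing map. The second comes from restricting $\omega_{\log}^a(-D)$ to the nodes. By the residue map, the stabilizer acts on $\omega|_{\rm node}$ trivially at an unflipped node and by $\varepsilon$ at a flipped one. Applying $s$ and the $s^a$ gives the stated weights.
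\end{proof}

Among $\Gamma$-curves without rigid nodes the smooth ones are dense. Let $C$ be smooth, and let $K$ be the stabilizer of a general point. We call the conjugacy class of $K$ the \emph{level}, and fix one representative $K$ for each level. The components whose general stabilizer is $K$ form a $G_K$-cover $C_K$ of the connected curve $C/\Gamma$, and $C=\Gamma\times_{N_\Gamma(K)}C_K$. This identifies smooth $\Gamma$-curves of level $K$ with smooth marked $G_K$-covers.

Let $\cA$ be the stack of admissible $G_K$-covers of curves in $\Mb_{g,n+p}$ with nontrivial monodromy at the last $p$ points, which we call \emph{extra}. We induce the covers to $\Gamma$ as above. We let $D$ be the preimage of the first $n$ points only. If $m_1,\dots,m_p$ are the orders of the extra monodromies and $M=[\Gamma:K]$, then $\omega(D)$ has degree
\begin{equation}\label{deg}
\ell=M\Bigl(2g-2+n+\sum_{i=1}^p\bigl(1-\tfrac1{m_i}\bigr)\Bigr).
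\end{equation}
If $\ell>0$, then $\ell\ge M/42$ by Hurwitz's bound. If $n\ge1$, then $\ell>0$ unless $(g,n,p)=(0,1,2)$ and $m_1=m_2=2$, in which case $\ell=0$. We call this exceptional cover a \emph{bubble}. Its components are copies of $\mathbb P^1$ with two marked points, which are exchanged by the stabilizer $\tH$ of the component.

For $\ell>0$, forgetting the extra points and stabilizing maps $\cA$ to the stack of $\Gamma$-curves. Over the smooth curves this map just labels the $p$ unmarked branch points. Hence each vertex integral of Lemma \ref{rigid} is a sum of integrals over stacks $\cA$, divided by $p!$. Applying \eqref{deg} to the irreducible components of the base curve shows that stabilization contracts only bubbles. Two bubbles cannot meet, as $\ell>0$. So a component of a bubble, with two nodes of local equation $zz'=t$, is contracted to a flipped node $zz'=t^2$ with stabilizer $\tH$.

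By \cite{ACV}, $\cA$ is smooth and proper, and its boundary has normal crossings. The branches of the boundary correspond to orbits of nodes and have conormal line $L\otimes L'$. The two sides of a node have sectors $\alpha$ and $\ba$. At a point of sector $\alpha$, the class $m_\alpha\psi$ is the pull-back of the $\psi$ class of the base curve.

Let $\jmath$ be the normalization map of the boundary. Given on each of its components a series $f(\psi,\psi')$ divisible by $\psi+\psi'$, put $\bd(f)=\jmath_*\bigl(f/(-\psi-\psi')\bigr)$. We have the standard identity (compare \cite{JPPZ})
\begin{equation}\label{exp}
e^{\bd(f)}=\sum_{k\ge0}\frac1{k!}\,\jmath^{(k)}_*\prod_{i=1}^k\frac{e^{f(\psi_i,\psi_i')}-1}{-\psi_i-\psi_i'},
\end{equation}
where $\jmath^{(k)}$ is the map from the stack of covers with $k$ distinct ordered orbits of nodes. Indeed, the pull-back of $\bd(f)$ by $\jmath^{(k)}$ is $\sum_if(\psi_i,\psi'_i)$ plus the class $\bd(f)$ of the remaining nodes. So after $f$ is replaced by $\lambda f$, both sides of \eqref{exp} solve $dZ/d\lambda=\bd(f)Z$ with $Z(0)=1$.

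\begin{lemma}\label{class}
Define $U_K$ by $e^{-U_K}=R_{[K,1]}w_{[K,1]}$, and let $\Theta'=\exp(s(E_2)+\sum_as^a(E_a))$. On $\cA$, with $\kappa$ classes pulled back from $\Mb_{g,n+p}$,
\begin{equation}\label{theta}
\Theta'=e^{\kappa(U_K)}\prod_{i=1}^{n+p}R_{\alpha_i}(\psi_i)\prod_{i=n+1}^{n+p}w_{\alpha_i}(\psi_i)\;e^{\bd(f')},
\end{equation}
where $f'=\log\bigl(R_\alpha(\psi)R_{\ba}(\psi')e^{S_0(H,1)}\bigr)$ has zero constant term. If $\ell>0$, the pull-back of $\Theta$ is $\Theta'e^{\bd(f'')}$, where
$$f''=\begin{cases}s(\tH,1;2\psi+2\psi')-s_0(\tH,1)&\text{if one side of the node is a bubble},\\ s(H,1;\psi+\psi')-s_0(H,1)&\text{otherwise}.\end{cases}$$
\end{lemma}

\begin{proof}
Let $E_a^+$ be defined like $E_a$, but with the extra orbits added to $D$. For an irreducible $\rho$ put
$$\beta_{\rho,k}(\alpha)=m_\alpha^k\sum_{j=1}^{m_\alpha}\dim\Hom_\Gamma(\rho,\Ind_H^\Gamma\chi^j)\,B_{k+1}(j/m_\alpha).$$
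The Grothendieck--Riemann--Roch formula for twisted curves \cite[\S7]{Ts}, \cite{Ch}, applied to the flat bundle given by the dual of the $G_K$-module $\rho^K$, reads
\begin{multline}\label{grr}
(k+1)!\,\ch_k\Hom_\Gamma(\rho,E_a^+)=\dim(\rho^K)B_{k+1}(a)\kappa_k-\sum_{i=1}^{n+p}\beta_{\rho,k}(\alpha_i)\psi_i^k\\-\bd\bigl(\beta_{\rho,k}(\alpha)\psi^k+\beta_{\rho,k}(\ba)\psi'^k\bigr),
\end{multline}
where the last term is omitted for $k=0$. Tseng states it for the flat bundle alone. Vanishing along the marked orbits replaces the index $j=0$ by $j=m_\alpha$. The factor $\omega_{\log}^a$ is trivial along markings and nodes, so it changes only the $\kappa$ term, as in Chiodo's formula.

Filtering by the order of the pole at the extra points gives
$$E_a^+=E_a+\sum_{i>n}\ \sum_{j=1}^{a-1}\Ind_{H_i}^\Gamma L_i^{\,j}.$$
This produces the factors $w_{\alpha_i}$. Now multiply \eqref{grr} by $s_k^a(\rho)+\delta_{a,2}s_k(\rho)$, divide by $(k+1)!$ and sum. The $\psi$ terms give $\log R_{\alpha_i}(\psi_i)$. The boundary terms give $\bd(f')$, by \eqref{sym} at $x=0$. The $\kappa$ terms give $\kappa(U_K)$, because $\sum_\rho\dim(\rho^K)\rho=\Ind_K^\Gamma1$ and
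$$B_{k+1}(a)=B_{k+1}(1)+(k+1)\sum_{j=1}^{a-1}j^k.$$
This proves \eqref{theta}.

Let $\ell>0$. Contracting bubbles does not change $E_a$, since $\omega_{\log}$ and $\cO(-D)$ are pulled back from the stabilized family. Let $\pi$ now denote that family, and let $Z$ be its singular scheme. We have $\Omega=R\pi_*(\Omega^1_\pi\otimes\omega_{\log})$. As the general fibre is smooth, the sequence
$$0\to\Omega^1_\pi\to\omega_\pi\to\omega_\pi|_Z\to0$$
is exact. The square of the residue trivializes $\omega_\pi^2|_Z$ equivariantly. Hence $\Omega=E_2-\pi_*\cO_Z$.

Along a boundary branch $t=0$, the corresponding part of $\pi_*\cO_Z$ is $\cO/(t)$ tensored with a flat bundle with fibre $\Ind_H^\Gamma1$. For a bubble it is $\cO/(t^2)$ tensored with a flat bundle with fibre $\Ind_{\tH}^\Gamma1$. By Riemann--Roch for $\jmath$, these two structure sheaves contribute $\bd(1-e^{\psi+\psi'})$ and $\bd(1-e^{2\psi+2\psi'})$ to the Chern character. So $s(-\pi_*\cO_Z)=\bd(f'')$.
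\end{proof}

\begin{lemma}\label{bubble}
Let $\alpha=(H,\chi)=[K,h]$. The subgroups $\tH$ with $\tchi=1$ are those for which $\tH/K$ is generated by involutions $\iota,\iota'\in G_K$ with $\iota\iota'=h$. Each comes from exactly $m_\alpha$ ordered pairs $(\iota,\iota')$. For each such pair,
$$\hbar^Me^{U_K(0)}V_{[K,\iota]}(0)V_{[K,\iota']}(0)=b(\alpha,\tH),$$
where
$$b(\alpha,\tH)=R_\alpha(0)\exp\Bigl(s_0(\tH,1)+\sum_as_0^a(\tH,\varepsilon^a)\Bigr).$$
The polar part of $X_\alpha(x)$ is $-\frac1{2x}\sum_{\tchi=1}b(\alpha,\tH)$.
\end{lemma}

\begin{proof}
If $\tchi=1$, every $t\in\tH\setminus H$ conjugates $\chi$ to $\chi^{-1}$ and has $t^2\in K$. So $t$ normalizes $K$ and is an involution in $G_K$. There are $m_\alpha$ such involutions $\iota$, and $\iota'=\iota h$ is again one of them. Conversely, two involutions with product $h$ generate a dihedral group of order $2m_\alpha$. All its elements outside $\langle h\rangle$ are involutions, so $\tchi=1$.

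Consider the bubble with monodromies $\iota,\iota',h^{-1}$. On one of its components $\omega_{\log}$ is trivial, generated by $dz/z$, on which $\tH$ acts by $\varepsilon$. Also $R\Gamma(\cO(-D))=1-(1+\varepsilon)=-\varepsilon$ there. So $E_a=-\Ind_{\tH}^\Gamma\varepsilon^{a+1}$, and \eqref{theta} gives
$$\hbar^Me^{U_K(0)}V_{[K,\iota]}(0)V_{[K,\iota']}(0)R_{\ba}(0)=\exp\Bigl(-s_0(\tH,\varepsilon)-\sum_as_0^a(\tH,\varepsilon^{a+1})\Bigr).$$
Now use \eqref{sym} and $\Ind_H^{\tH}1=1+\varepsilon$. The last assertion follows from the definition of $X_\alpha$.
\end{proof}

We can now sum over all $\Gamma$-curves. Introduce series $T_\alpha(x)=\sum_kT_{\alpha,k}x^k$, where the variables $T_{\alpha,k}$ depend only on the conjugacy class of $\alpha$. Let $\partial_\alpha[f]$ be the derivation with constant coefficients given by
$$\partial_\alpha[f]\,T_\beta(x)=n(\alpha,\beta)f(x).$$
An orbit through a point of sector $\beta$ has $n(\alpha,\beta)$ points of sector $\alpha$. So if unordered marked orbits are weighted by $T_\beta(\psi)$, then $\partial_\alpha[f]$ inserts a marked point of sector $\alpha$ with weight $f(\psi)$.

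For a level $K$, let $F_K(T)$ be the function $F^0$ of Lemma \ref{local} for $G=G_K$, $U=U_K$ and $M=[\Gamma:K]$, evaluated at
\begin{equation}\label{shift}
t_h(m_\alpha x)=T_\alpha(x)+(1-\delta_{h,1})V_\alpha(x),\qquad\alpha=[K,h].
\end{equation}
Under this substitution
\begin{equation}\label{der}
\partial_\alpha[x^k]=m_\alpha^{-k-1}\nabla_{h,k}.
\end{equation}
A term of $F_K$ with $n$ factors $T$ and $p$ factors $V$ has degree \eqref{deg} in $\hbar$. Let $F_K^+$ be the part of positive degree, and let $F^+$ be the sum of the $F_K^+$ over all levels. By Hurwitz's bound, each coefficient of $\hbar$ in $F^+$ is a polynomial in finitely many variables.

The difference $F_K-F_K^+$ consists of a term independent of $T$ and a linear term $F_K^{\rm bub}$ of degree zero, which comes from bubbles. By \eqref{der} and Lemma \ref{bubble},
\begin{equation}\label{bub}
\partial_{\ba}[f]\,F_K^{\rm bub}=\frac{f(0)}2\sum_{\tchi=1}b(\alpha,\tH).
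\end{equation}

Let $X^+_\alpha$ be the regular part of $X_\alpha$, and put
\begin{gather*}
\Delta=\frac12\sum_{H,\chi,\chi'}\frac1{[\Gamma:H]}\bigl(\partial_{(H,\chi)}\otimes\partial_{(H,\chi')}\bigr)[P_{H,\chi,\chi'}],\\
\cG(T)=\log\Bigl(e^\Delta\exp F^+(T+X^+)\Bigr).
\end{gather*}
Each coefficient of $\hbar$ in $\cG$ is again a polynomial.

\begin{proposition}\label{wick}
We have $\langle\tau_I\rangle=\prod_{j\in I}\partial_{\alpha_j}[R_{\alpha_j}(x)x^{d_j}]\,\cG\big|_{T=0}$.
\end{proposition}

\begin{proof}
Start from the graphs of Lemma \ref{rigid}. Compute each vertex on the stacks $\cA$ by Lemma \ref{class}, and expand $e^{\bd(f'+f'')}$ by \eqref{exp}. Cut the chosen orbits of nodes. This subdivides the vertex, and $e^{\kappa(U_K)}$ is the product of the same classes on the new vertices. As in Lemma \ref{rigid}, a new edge joins two points of sectors $\alpha$ and $\ba$, and is summed over $\alpha$ with the factor $1/r_\alpha$.

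If neither side of a new edge is a bubble, its weight is
$$\frac{e^{f'+f''}-1}{-\psi-\psi'}=P_{H,\chi,\chi^{-1}}(\psi,\psi').$$
An old edge receives a factor $R$ at each end from \eqref{theta}, so its weight becomes $P_{H,\chi,\chi'}$ with $\chi\chi'\ne1$. Together these are the edges of $\Delta$. The $j$-th marked point has weight $R_{\alpha_j}(\psi_j)\psi_j^{d_j}$.

We absorb each bubble, with its edge, into a weight on the orbit to which it is attached. On the bubble $\psi'=0$, so $e^{f'}=R_\alpha(\psi)/R_\alpha(0)$. By Lemma \ref{bubble}, the bubbles with a given $\tH$ contribute $b(\alpha,\tH)/2$, as in \eqref{bub}. So the weight is
$$\sum_{\tchi=1}\frac{b(\alpha,\tH)}2\cdot\frac{e^{f'+f''}-1}{-\psi}=\sum_{\tchi=1}\Bigl(R_\alpha(\psi)\nu_{\tH,1,\varepsilon}(2\psi)+\frac{b(\alpha,\tH)}{2\psi}\Bigr).$$
Adding $R_\alpha(\psi)$ times the weight in Lemma \ref{rigid} iii), we get $X^+_\alpha(\psi)$.

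All remaining vertices have positive degree. Their integrands are pulled back from the moduli spaces of the base curves, and the covers are counted by $\cH_g$. An extra orbit has weight $R_\alpha w_\alpha$ and lowers the degree by $r_\alpha$, which gives $V_\alpha$. So these vertices are the terms of $F^+(T+X^+)$.

Every connected graph with such vertices and edges occurs exactly once. Indeed, the two ends of an edge with $\chi\chi'=1$ have the same level, and contracting these edges and the bubbles returns the graph of Lemma \ref{rigid}. Wick's formula now gives the proposition.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{T1}}\smallskip

The statement is invariant under conjugation, so we may take $K$ to be the chosen representative of its level. For operators $\varphi_\alpha(x)$ consider
$$\mathcal L(\varphi)=\sum_{h'h''=h}{:}\widehat\varphi_{[K,h']}\widehat\varphi_{[K,h'']}{:}+\frac{\com(h)}{4u}.$$
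We say that an operator \emph{constrains} $e^F$ if applying it to $e^F$ and dividing by $e^F$ gives only positive powers of $u$. This condition involves only the derivatives of $F$.

Put $y=m_\alpha x$ in Lemma \ref{local}. By \eqref{shift} and \eqref{der}, $\mathcal L(\varphi)$ constrains $e^{F_K}$ for
$$\varphi_\alpha(x)=V_\alpha(x)+T_\alpha(x)+\partial_{\ba}\Bigl[\frac{-1}{x+\,\cdot\,}\Bigr].$$
Removing $F_K^{\rm bub}$ from $F_K$ adds $-\frac1{2x}\sum b(\alpha,\tH)$ to $\varphi_\alpha$, by \eqref{bub}. By Lemma \ref{bubble} this is the polar part of $X_\alpha$. The shift $T\mapsto T+X^+$ adds the regular part. The other levels involve other variables. Hence $\mathcal L(\varphi+X)$ constrains $\exp F^+(T+X^+)$.

Next we conjugate by $e^\Delta$. All our series are invariant under conjugation of sectors, and $\sum_\beta n(\alpha,\beta)=r_\alpha$. Therefore
\begin{align*}
[\Delta,T_\alpha(x)]&=\sum_{\chi'}\partial_{(H,\chi')}\bigl[P_{H,\chi,\chi'}(x,\cdot)\bigr],\\
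\bigl[[\Delta,T_\alpha(x)],T_\beta(x')\bigr]&=\sum_{\chi'}n\bigl((H,\chi'),\beta\bigr)P_{H,\chi,\chi'}(x,x')=:p_{\alpha,\beta}.
\end{align*}
The term $1/(x+x')$ in $P$ cancels the derivative term of $\varphi_\alpha$. So $e^\Delta(\varphi_\alpha+X_\alpha)e^{-\Delta}$ equals
$$\varphi'_\alpha=V_\alpha+X_\alpha+T_\alpha+R_\alpha(x)\sum_{\chi'}\partial_{(H,\chi')}\bigl[R_{(H,\chi')}(\cdot)\,\nu_{H,\chi\chi'}(x+\cdot)\bigr].$$
Restoring the normal order in a product adds $p_{\alpha,\beta}$. Thus $e^{\cG}$ is constrained by
$$\mathcal L(\varphi')+\sum_{h'h''=h}\widehat p_{[K,h'],[K,h'']}.$$
Apply this operator to $e^{\cG}$ and divide by $e^{\cG}$. Then apply $\prod_{j\in I}\partial_{\alpha_j}[R_{\alpha_j}x^{d_j}]$ and set $T=0$. By Proposition \ref{wick}, the derivative term of $\varphi'_\alpha$ inserts $\Phi_\alpha(x)$. The terms $V_\alpha+X_\alpha+T_\alpha$ and $p_{\alpha,\beta}$ give the remaining terms in the definitions of $W_\alpha$ and $W_{\alpha,\beta}$. By the Leibniz rule the result is \eqref{main}. \qed

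\medskip
\noindent{\bf Proof of Theorem \ref{T2}}\smallskip

For $\ell>0$, the coefficient of $\hbar^{\ell-M}$ in \eqref{main} is
$$[\hbar^{\ell-M}]Q-2Y_K(u)\,[\hbar^\ell]\widehat W_\alpha(I).$$
It lies in $u\Lambda[[u]]$, and $Y_K(u)/u$ is invertible in $\Lambda[[u]]$. So $[\hbar^\ell]\widehat W_\alpha(I)$ and $[\hbar^{\ell-M}]Q/(2Y_K)$ have the same polar part in $u$.

Only the term $\chi'=\chi^{-1}$ of $\Phi_\alpha(x)$ has a pole, and
$$R_\alpha(x)\nu_{H,1}(x+\psi)=R_{\ba}(\psi)^{-1}\Bigl(P_{H,\chi,\chi^{-1}}(x,\psi)-\frac1{x+\psi}\Bigr).$$
By \eqref{hat} it follows that for $k\ge0$,
$$[\hbar^\ell u^{-k-1}]\widehat W_\alpha(I)=m^{k+1}(2k+1)!!\,\bigl\langle\tau_{\ba}[\psi^kR_{\ba}(\psi)^{-1}]\,\tau_I\bigr\rangle_\ell.$$
Since $\psi^d=\sum_{k\ge d}\bigl([x^{k-d}]R_{\ba}(x)\bigr)\psi^kR_{\ba}(\psi)^{-1}$, we get \eqref{rec}.

For $h'\ne1$ we have $r_{[K,h']}\le M/2$. So once $V_{[K,1]}$ is removed, each factor $\widehat W_{h'}$ has order at least $-M/2$ in $\hbar$. The correlators in $[\hbar^{\ell-M}]Q$ therefore have degree at most $\ell-M/2$. There are only finitely many nonzero correlators of each degree. \qed

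\section{The dilaton equation}

We use the following identity, which is the second part of \cite[Proposition 3.1]{LX} in generating form. For $2g-2+n>0$,
\begin{equation}\label{dil}
\int_{\Mb_{g,n+1}}e^{\kappa(U)}\psi_{n+1}e^{-U(\psi_{n+1})}\prod_{i=1}^n\psi_i^{d_i}=(2g-2+n)\int_{\Mb_{g,n}}e^{\kappa(U)}\prod_{i=1}^n\psi_i^{d_i}.
\end{equation}
A constant term in $U$ multiplies both sides by the same factor.

\medskip
\noindent{\bf Proof of Theorem \ref{T3}}\smallskip

For a level $K$ let $\mathcal D_K=-\sum_\alpha\partial_\alpha[V_\alpha]$, summed over the sectors whose kernel is conjugate to $K$. For such a sector $\beta$ we have $\mathcal D_KT_\beta=-r_\beta V_\beta$.

Apply $\mathcal D_K$ to $F_K$, and collect the terms with $n$ factors $T$ and $p$ extra orbits. The sectors with $\chi\ne1$ turn a marked orbit into an extra one. They give the corresponding term of $F_K$ times $-\sum_iM/m_i$. The sectors with $\chi=1$ insert $M\hbar^{-M}\psi e^{-U_K(\psi)}$. By \eqref{dil} they give the same term times $M(2g-2+n+p)$, and in addition a constant of degree zero from $\Mb_{1,1}$. By \eqref{deg}, $\mathcal D_KF_K-\hbar\partial_\hbar F_K$ is this constant. Since $F_K^{\rm bub}$ is linear and has degree zero, we get
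$$\mathcal D_KF_K^+=\hbar\partial_\hbar F_K^++c_K,$$
where $c_K$ is independent of $T$ and has no terms of positive degree.

The operator $\mathcal D_K$ commutes with $\Delta$ and with the shift by $X^+$. So $\mathcal D_K\cG-c_K$ is the sum over the connected graphs of $\cG$, each multiplied by the total degree of its vertices of level $K$. In degree $\ell$ this vanishes if $[\Gamma:K]>42\ell$. Its sum over all levels is $\ell\,[\hbar^\ell]\cG$. The theorem follows from Proposition \ref{wick}, since conjugate subgroups $K$ give equal inner sums. \qed

\section{Characteristic numbers and the orbifold elliptic genus}

\noindent{\bf Proof of Corollary \ref{C}}\smallskip

Take the finitely many relevant values $s_k(\rho)$ and $s^a_k(\rho)$ to be independent variables. Every monomial in the Chern characters is then, up to a factorial, a Taylor coefficient of $\Theta$.

Let $n\ge1$. A $\Gamma$-curve with a fixed point is connected. So $\Hom(B\Gamma,\Mb_{g,n})$ is the disjoint union of the stacks $\Mb^\Gamma_{2g-2+n}((\Gamma,\chi_1),\dots,(\Gamma,\chi_n))$, and Theorem \ref{T2} applies.

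Let $n=0$. Theorem \ref{T3} determines the correlator $\langle1\rangle_{2g-2}$ without insertions. A $\Gamma$-curve with a chosen connected component is the same as a subgroup $\Gamma'$ together with a connected $\Gamma'$-curve. Hence
$$\langle1\rangle_{2g-2}=\sum_{\substack{\Gamma',\,g'\\ [\Gamma:\Gamma'](g'-1)=g-1}}\frac1{[\Gamma:\Gamma']}\int_{\Hom(B\Gamma',\Mb_{g'})}\Theta,$$
where the additive classes for $\Gamma'$ are those for $\Gamma$ composed with $\Ind_{\Gamma'}^\Gamma$. The term $\Gamma'=\Gamma$ is the integral we want. The other terms have $g'<g$ and are known by induction on $g$, carried out for all groups at once. The assertion on the elliptic genus follows from Proposition \ref{ell} below. \qed

\medskip

Let $\Gamma=\mathbb Z^2$, and let $\theta$ be the odd Jacobi theta function of the lattice $\mathbb Z+\mathbb Z\varpi$. For a character $\lambda$ with $\lambda(1,0)=e^{2\pi ia}$ and $\lambda(0,1)=e^{2\pi ib}$, put
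$$\vartheta_\lambda(\xi)=e^{2\pi ibz}\,\frac{\theta(\xi/2\pi i+a-b\varpi-z)}{\theta(\xi/2\pi i+a-b\varpi)}.$$
This does not depend on the choice of $a,b\in\mathbb Q$. The orbifold elliptic genus \cite{BL} is
$$\operatorname{Ell}(\Mb_{g,n};z,\varpi)=\int_{\Hom(B\mathbb Z^2,\Mb_{g,n})}\ \prod_{\lambda=1}\xi\ \prod_\lambda\vartheta_\lambda(\xi),$$
where $\xi$ runs over the Chern roots of the $\lambda$-eigenbundle of the tangent bundle of $\Mb_{g,n}$. It is holomorphic in $z$, so it suffices to compute it for $z\notin\mathbb Q+\mathbb Q\varpi$.

\begin{proposition}\label{ell}
Let $z\notin\mathbb Q+\mathbb Q\varpi$. Take all $s^a=0$, and choose $s$ with $\exp s(\Gamma,\lambda;x)=\eta_\lambda(x)\vartheta_{\lambda^{-1}}(-x)$. Then $\Theta$ is the integrand of the orbifold elliptic genus. In particular, for $n\ge1$,
$$\operatorname{Ell}(\Mb_{g,n};z,\varpi)=\sum_{\chi_1,\dots,\chi_n}\bigl\langle\tau_0(\Gamma,\chi_1)\cdots\tau_0(\Gamma,\chi_n)\bigr\rangle_{2g-2+n}.$$
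Theorems \ref{T1}--\ref{T3} hold with
$$\nu_{H,\chi,\varepsilon}(x)=\frac1{\eta_\chi(x)w_{(H,\chi)}(x)}=\prod_{\lambda|_H=\chi}\vartheta_{\lambda^{-1}}(-x).$$
\end{proposition}

\begin{proof}
By the condition on $z$, each $\eta_\lambda(x)\vartheta_{\lambda^{-1}}(-x)$ is a power series with nonzero constant term, so it has a logarithm. A Chern root $x$ of the $\lambda$-part of $\Omega$ corresponds to the Chern root $-x$ of the $\lambda^{-1}$-part of the tangent bundle. This identifies $\Theta$. The last formula follows from $\Ind_H^\Gamma\chi=\sum_{\lambda|_H=\chi}\lambda$, in which the trivial character occurs exactly when $\chi=1$.
\end{proof}

\section{Examples}

In these examples all additive classes are zero. Then $R_\alpha=w_\alpha=1$, $\nu_{H,\chi,\varepsilon}=1/\eta_\chi$ and $Y_K=u$, and \eqref{rec} becomes
$$\langle\tau_d(\ba)\rangle_\ell=\frac{[\hbar^{\ell-M}u^{-d}]\,Q}{2\,m^{d+1}(2d+1)!!}.$$

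\begin{example}
Let $\Gamma=\langle t\rangle$ be cyclic of order four, $K=1$ and $h=1$. The pairs $(t,t^3)$ and $(t^3,t)$ contribute $2$ to $[\hbar^{-2}]Q$. In the sector $[1,t^2]$ the transfer is nontrivial, so $X_{[1,t^2]}=1$, and the pair $(t^2,t^2)$ also contributes $2$. Thus $\langle\tau_0([1,1])\rangle_2=2$. These are the two fixed points of a $4$-cycle on $\Mb_{0,4}$. One is the smooth harmonic configuration. The other is the boundary point $(13|24)$, whose node is rigid and flipped.
\end{example}

\begin{example}
Let $\Gamma\subset S_4$ be the dihedral group generated by $(1234)$ and $(24)$. It fixes the same two points, which now have different levels. For $K=1$ and $h=(24)$, the four factorizations of $h$ with a factor of order four give $[\hbar^{-6}]Q=4$. So $\langle\tau_0([1,h])\rangle_2=1$, which is the harmonic point. The subgroup $K=\langle(24)\rangle$ is not normal, and $G_K=\{1,\iota\}$ has order two. For $h=1$ we get $[\hbar^{-2}]Q=2\widehat X_{[K,\iota]}=2$. So $\langle\tau_0([K,1])\rangle_2=1$, which is the boundary point.
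\end{example}

\begin{example}
Let $\Gamma=\{1,\iota,\iota',h\}$ be the Klein four-group and $K=1$. Here $\widehat X_{[1,1]}=3/(2u)$ and $\widehat X_{[1,\iota]}=\widehat X_{[1,\iota']}=1/u$. So $[\hbar^{-2}]Q=7/u$ and $\langle\tau_1([1,h])\rangle_2=7/24$. We can also compute this directly. Two copies of an elliptic curve, exchanged by $\iota$ and with $h=-1$, contribute $1/24$. An elliptic curve on which $h=-1$ and one of $\iota,\iota'$ is a translation by a point of order two contributes $2\cdot3/24$. The sum is $7/24$.
\end{example}

\end{document}
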